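# Corank 1 degenerations of abelian surfaces and vector fields

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Hulek, Kahn and Weintraub [HKW] compactified the moduli space of $(1,p)$-polarized abelian surfaces with level structure, and attached degenerate surfaces to its boundary points. Hulek and Spandaw [HS, theorem 26] then proved that a corank 1 boundary point determines every normal crossing limit without triple points, up to a possible $p$-torsion ambiguity in one line bundle. They start from Persson's classification [P] and compute the mixed Hodge structures of the central fibre and of the limit. They compare the two by an integral invariant cycle theorem, count the components by means of the Clemens retraction, and use the level structure to restrict the line bundle.

This note gives a short proof which replaces these steps by one observation. The translations of the smooth fibres extend to the central fibre. They include an action of $\mathbb C^*$, and acting by the parameter $t$ itself moves a section from one component to the next. The central fibre can then be read off from the period matrix. The torsion ambiguity disappears as well, as anticipated in [HS, remark 28]. The exact statement is theorem 8.

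There is also an algebraic route to such results. Kollár [Ko, theorem 1] shows that the identity component of the Néron model acts on every projective minimal model. Building on this, Kim [Ki, §§2 and 5] proves that minimal models of the kind considered here are unique, and classifies their fibres. One can then compare a given family with an explicit one obtained from Mumford's construction [M, N, HKW]. Our argument needs no Néron model, no birational geometry and no comparison family. Apart from basic complex geometry, it uses only the two classical facts stated in §2.3.

Several ingredients have precedents. Lemma 3 is the action-angle argument, as applied to Lagrangian fibrations by Hwang and Oguiso [HO, §2]. In the principally polarized Lagrangian case they also identify the number of components with the coefficient of the logarithmic period. Multiplication by $t$ is the familiar shift of the toric chain in [M, N]. Extending forms by $L^2$ estimates is a standard device, and a Kähler class is used in [Pi] to extend vertical vector fields meromorphically.

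Section 2 fixes the notation. The group action is constructed in section 3 and used in section 4 to find the central fibre. Section 5 applies the result to boundary points.

## 2 Preliminaries on cycles and periods

### 2.1 Degenerations and cycles

By a *degeneration* we mean a proper flat map $\pi:X\to\Delta$ from a smooth Kähler threefold to a disk, with the following properties.

- The fibres $X_t$, $t\ne0$, are abelian surfaces, and the components of $X_0$ are projective.
- $X_0$ has local normal crossings and no triple points. That is, near each point of $X_0$ there are coordinates in which $t=x$ or $t=xy$.
- $X$ is relatively minimal, i.e. $K_X$ has non-negative degree on every curve in $X_0$.

The fibre $X_0$ is connected, because the other fibres are. We write $S$ for its double locus and put $X^*=X\setminus X_0$. The disk will be shrunk whenever convenient.

Let $C$ be an elliptic curve with origin $O$, let $\mathcal L\in\operatorname{Pic}^0(C)$ and let $s\in C$. Adding a section $C_\infty$ at infinity to the total space of $\mathcal L$ gives the ruled surface $Y=\mathbb P(\mathcal O\oplus\mathcal L)$. Its zero section $C_0$ has normal bundle $\mathcal L$. Take copies $Y_1,\dots,Y_N$ of $Y$ and glue them transversally by the rules

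$$
\begin{aligned}
z\in C_\infty\subset Y_k\ &\sim\ z\in C_0\subset Y_{k+1}\qquad(k<N),\\
z\in C_\infty\subset Y_N\ &\sim\ z+s\in C_0\subset Y_1 .
\end{aligned}\tag{1}
$$

The result $Z(N,C,\mathcal L,s)$ is a *cycle of elliptic ruled surfaces with shift* $s$. These are the conventions of [HS]. The surface determines the four data up to isomorphism: running through the cycle backwards has the same effect on them as the automorphism $-1$ of $C$.

**Remark 1.** Our definition of minimality covers all families considered in [HS]. There the hypothesis serves to invoke [P, proposition 3.3.1], by which $X_0$ is abelian or a cycle of elliptic ruled surfaces. In either case adjunction shows that $K_X$ is trivial on each normalized component. Persson's result plays no part in the proofs below.

### 2.2 The period matrix

Until the end of section 4 we assume that $X^*$ is the family of tori $\mathbb C^2/\Lambda_t$, with fibre coordinates $z_1,z_2$, where $\Lambda_t$ has the basis

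$$
(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=
\begin{pmatrix}1&0&a(t)&n\ell\\ 0&d&\tau(t)&b(t)\end{pmatrix},
\qquad \ell=\frac{\log t}{2\pi i}.\tag{2}
$$

Here $n$ and $d$ are positive integers, the functions $a,b,\tau$ are holomorphic on $\Delta$, and $\operatorname{Im}\tau>0$. Denote their values at $0$ by $a_0,b_0,\tau_0$, and set

$$
C=\mathbb C/(\mathbb Z\tau_0+\mathbb Zd),\qquad \mathcal L=\mathcal O_C([da_0]-O).\tag{3}
$$

Let $\Lambda_0$ be spanned by $\lambda_1(0),\lambda_2(0),\lambda_3(0)$, and put $G=\mathbb C^2/\Lambda_0$. In the coordinates $u=e^{2\pi iz_1}$, $z=z_2$, the group $G$ is the quotient of $\mathbb C^*\times\mathbb C$ by

$$
(u,z)\mapsto(u,z+d),\qquad (u,z)\mapsto(e^{2\pi ia_0}u,\,z+\tau_0).\tag{4}
$$

The quotient of $\mathbb C\times\mathbb C$ by (4) is the line bundle $\mathcal L$. Indeed, let $\vartheta$ be the theta function with simple zeros on $\mathbb Z\tau_0+\mathbb Zd$ which has period $d$ and satisfies $\vartheta(z+\tau_0)=\mathrm{const}\cdot e^{-2\pi iz/d}\vartheta(z)$. Then $u=\vartheta(z-da_0)/\vartheta(z)$ is a meromorphic section with divisor $[da_0]-O$. Hence $Y$ is the quotient of $\mathbb P^1\times\mathbb C$ by (4), and $G=Y\setminus(C_0\cup C_\infty)$.

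### 2.3 Two classical facts

**(A)** *Removable singularities.* A holomorphic function on the complement of a hypersurface in a complex manifold extends holomorphically if it is square integrable near each point of the hypersurface. (Use the Laurent expansion at smooth points, and then Hartogs' theorem.)

**(B)** *Cartan–Bochner linearization.* A holomorphic action of a compact group is linear in suitable holomorphic coordinates near a fixed point. (Average a chart over the group.)

## 3 The action of $\mathbb C^2$ on $X$

### 3.1 Extension of the vector fields

On $X^*$ the coordinates $z_j$ are defined up to adding functions of $t$. Hence the vertical vector fields $\partial_j=\partial/\partial z_j$ and the forms

$$
\alpha_j=dz_j\wedge dt,\qquad \Omega=dz_1\wedge dz_2\wedge dt
$$

are well defined there. Contraction gives

$$
\iota_{\partial_1}\Omega=\alpha_2,\qquad \iota_{\partial_2}\Omega=-\alpha_1,\qquad \iota_{\partial_2}\iota_{\partial_1}\Omega=dt.\tag{5}
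$$

**Proposition 2.** (i) *$\Omega$ extends to a holomorphic form on $X$ without zeros.*

(ii) *$\partial_1$ and $\partial_2$ extend to holomorphic vector fields on $X$, linearly independent outside $S$.*

(iii) *At every point of $S$ we have $\partial_1=0$ and $\partial_2\neq0$.*

*Proof.* Let $\kappa$ be a Kähler form on $X$, and let $dA$ be the area element of $\Delta$. By Fubini's theorem, the squared $L^2$ norms of $\alpha_j$ and $\Omega$ over $\{0<|t|<r\}$ are constant multiples of

$$
\int_{|t|<r}h_j\,dA\quad\text{and}\quad\int_{|t|<r}V\,dA,
$$

where $h_j(t)=\int_{X_t}i\,dz_j\wedge d\bar z_j\wedge\kappa$ and $V(t)$ is the Euclidean volume of $\mathbb C^2/\Lambda_t$.

The number $h_j(t)$ is a cup product. Take $0\le\arg t<2\pi$, and use the basis of cohomology dual to (2). The class of $\kappa$ has constant coordinates, since $\kappa$ is closed. The coordinates of $dz_j$ form the $j$-th row of (2). Also $V=d\,|\operatorname{Im}a\operatorname{Im}b-n\operatorname{Im}\tau\operatorname{Im}\ell|$. As $t\to0$ we therefore have

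$$
h_1=O(\log^2|t|),\qquad h_2=O(1),\qquad V\asymp\log(1/|t|).\tag{6}
$$

All three functions are integrable. By (A), the forms $\alpha_1,\alpha_2,\Omega$ extend holomorphically to $X$.

(i) The divisor $E$ of $\Omega$ is supported on $X_0$. Let $m$ be its largest multiplicity along a component of $X_0$. If $E\ne mX_0$, then by connectedness some component $F$ of multiplicity $m$ meets one of smaller multiplicity. So $-K_X|_F\sim(mX_0-E)|_F$ is effective and non-zero. Then $K_X$ is negative on a general hyperplane section of $F$, contrary to minimality.

Thus $E=mX_0$. If $m>0$, then $\Omega/t$ is holomorphic and hence square integrable near $X_0$. But $\int V|t|^{-2}dA=\infty$ by (6). So $m=0$.

(ii) By (i), the first two equations of (5) extend the fields. The third shows that they are independent wherever $dt\neq0$.

(iii) By (6), the squared norm of $\alpha_2$ over $\{|t|<r\}$ is $O(r^2)$. In a fixed neighbourhood of a point $P\in S$, this set is $\{|xy|<r\}$, whose volume is at least a positive constant times $r^2\log(1/r)$. Hence $\alpha_2(P)=0$, which means $\partial_1(P)=0$. Since $dt=x\,dy+y\,dx$ vanishes only to first order at $P$, the third equation of (5) gives $\partial_2(P)\ne0$. ∎

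The two fields commute and are tangent to the compact fibres. They therefore generate a holomorphic action of $\mathbb C^2$ on $X$, written $\xi\mapsto\xi+v$, which preserves $t$ and $\Omega$. The vectors $\lambda_1(t),\lambda_2(t),\lambda_3(t)$ act trivially on $X_t$ for $t\ne0$, and by continuity also for $t=0$. In particular $\mathbb C^*$ acts on $X$ by

$$
u\,\xi=\xi+\Big(\frac{\log u}{2\pi i},\,0\Big).
$$

### 3.2 The open orbits

A *section* will mean a germ at $0$ of a holomorphic section of $\pi$. Sections avoid $S$, and there is one through every point of $X_0\setminus S$. If $\sigma$ is a section and $k\in\mathbb Z$, the $\mathbb C^*$-action defines $t^{-k}\sigma(t)$ for $t\ne0$.

**Lemma 3.** (i) *Every connected component of $X_0\setminus S$ is an orbit with stabilizer $\Lambda_0$, and so is isomorphic to $G$.*

(ii) *If $t^{-k}\sigma$ extends to a section through the same component as $\sigma$, then $n$ divides $k$.*

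*Proof.* By proposition 2(ii) the orbits in $X_0\setminus S$ are open, so they are the connected components.

Let $\sigma'=t^{-k}\sigma$ be as in (ii), and take any $v_0$ with $\sigma'(0)=\sigma(0)+v_0$. The map $(v,t)\mapsto\sigma(t)+v$ is locally biholomorphic, again by proposition 2(ii). Hence $\sigma'(t)=\sigma(t)+v(t)$ for a holomorphic germ $v(t)$ with $v(0)=v_0$. This says that

$$
v(t)+(k\ell,0)=\sum_{j=1}^4m_j\lambda_j(t)
$$

with integers $m_j$. By continuity the $m_j$ are constant for small real $t>0$. Since $\ell$ is unbounded as $t\to0$, we get $k=nm_4$. This proves (ii).

Now take $k=0$, and let $v_0$ be any element of the stabilizer of $\sigma(0)$. Then $m_4=0$, so $v_0\in\Lambda_0$. We have already seen that $\Lambda_0$ acts trivially on $X_0$, and (i) follows. ∎

### 3.3 The action near a double point

**Lemma 4.** *Every $P\in S$ is the centre of an arbitrarily small coordinate polydisk $U$ in which*

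$$
t=xy,\qquad u\,(x,y,w)=(ux,\,u^{-1}y,\,w).
$$

*The second formula holds for $(x,y,w)\in U$ and $u\in\mathbb C^*$ whenever its right-hand side lies in $U$.*

*Proof.* The circle $|u|=1$ fixes the curve $S$ pointwise, by proposition 2(iii), and it preserves $\Omega$. By (B) it therefore acts with weights $(m,-m,0)$, $m\ge0$, in suitable coordinates $(x,y,w)$ at $P$. It acts freely on $X^*$, because $\lambda_1$ is primitive in $\Lambda_t$. So $m=1$, and $S$ is the $w$-axis.

The function $t$ is invariant, hence a power series in $xy$ and $w$, and it vanishes on $S$. Thus $t=xyh$ with $h$ invariant. As $t$ vanishes to order exactly two at $P$, we have $h(P)\ne0$. Replace $x$ by $hx$ and take a small polydisk $U$ in the new coordinates.

Both formulas now hold for $|u|=1$. For a given point of $U$, the $u$ for which $(ux,u^{-1}y,w)\in U$ form a connected annulus containing the unit circle. The identity theorem completes the proof. ∎

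## 4 The central fibre

### 4.1 Crossing a double curve

**Lemma 5.** *For every section $\sigma$, the map $t^{-1}\sigma$ extends to a section $\sigma'$. The limits*

$$
\lim_{u\to\infty}u\,\sigma(0)\qquad\text{and}\qquad\lim_{u\to0}u\,\sigma'(0)
$$

*exist and are the same point of $S$.*

*Proof.* Put $\xi=\sigma(0)$. By lemma 3(i), the map $u\mapsto u\xi$ parametrizes a fibre of $G\to C$. So $u\xi$ leaves every compact subset of $X_0\setminus S$ as $u\to\infty$, and it accumulates at some $P\in S$.

Choose $U$ around $P$ as in lemma 4, with $\xi\notin U$. Then choose $c$ with $|c|>1$ and $c\,\xi\in U$. The point $c\,\xi$ is not of the form $(x,0,w)$, for otherwise $\xi=(x/c,0,w)$ would lie in $U$. Hence

$$
c\,\sigma(t)=\big(t/y(t),\ y(t),\ w(t)\big),\qquad y(0)\ne0 .
$$

For a small constant $\varepsilon\ne0$ and all sufficiently small $t\neq0$, lemma 4 gives

$$
\varepsilon c\,t^{-1}\sigma(t)=\big(\varepsilon/y(t),\ t\,y(t)/\varepsilon,\ w(t)\big).
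$$

The right-hand side is holomorphic at $t=0$. Acting on it by $(\varepsilon c)^{-1}$ gives $\sigma'$. By lemma 4 again, both limits equal $(0,0,w(0))$. ∎

### 4.2 Closing the cycle

**Proposition 6.** *If the degeneration $X$ has periods (2), then $X_0\cong Z(n,C,\mathcal L,[b_0])$, with $C$ and $\mathcal L$ as in (3).*

*Proof.* Choose a section $\sigma_0$. Lemma 5 yields sections $\sigma_k=t^{-k}\sigma_0$ for all $k\ge1$. It also shows that, for $k\geq1$, the map $u\mapsto u\,\sigma_k(0)$ has limits at $0$ and $\infty$, so that it extends holomorphically to $\mathbb P^1$. Define

$$
\nu_k:\mathbb P^1\times\mathbb C\to X_0,\qquad \nu_k(u,z)=u\,\sigma_k(0)+(0,z).
$$

By lemma 3(i), $\nu_k$ descends to a copy $Y_k$ of $Y$, and it maps $G$ isomorphically onto a component of $X_0\setminus S$. It maps $C_0$ and $C_\infty$ into $S$, and contracts neither, because $\partial_2\ne0$ on $S$.

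By lemma 5,

$$
\nu_k(\infty,z)=\nu_{k+1}(0,z).
$$

Since $\lambda_4=(n\ell,b(t))$ is a period, we have $\sigma_{n+1}(t)=\sigma_1(t)+(0,b(t))$, and hence

$$
\nu_{n+1}(0,z)=\nu_1(0,z+b_0).
$$

So the map $\nu:Y_1\sqcup\dots\sqcup Y_n\to X_0$ makes the identifications (1), with $N=n$ and $s=[b_0]$.

It remains to see that $\nu$ is surjective and makes no other identifications. By lemma 3(ii), the surfaces $Y_1,\dots,Y_n$ go to different components. Thus $\nu$ is finite, and injective away from the sections $C_0$ and $C_\infty$. It is therefore the normalization of its image $X'$, which is a union of components of $X_0$.

A point of $S\cap X'$ has one preimage for each branch of $X'$ through it, so it has at most two. The rules (1) pair each preimage with a different one. Hence there are exactly two, and $X'$ contains both branches of $X_0$ at the point. It follows that $X'$ is open and closed in $X_0$, so $X'=X_0$. Finally, $X_0$ has normal crossings, so it is obtained from its normalization by gluing these pairs transversally. ∎

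## 5 Uniqueness at a boundary point

We recall the description of the corank 1 boundary from [HKW, part I]; see also [HS, §4.3]. Let $p\ge3$ be prime, and let $\mathcal A^*(1,p)$ be the toroidal compactification of $\mathbb H_2/\Gamma_{1,p}$. Over the Siegel space $\mathbb H_2$ lies the family of abelian surfaces with period matrix

$$
\begin{pmatrix}\tau_1&\tau_2&1&0\\ \tau_2&\tau_3&0&p\end{pmatrix}.\tag{7}
$$

Up to the action of $\operatorname{SL}(2,\mathbb Z/p)$ there are two boundary surfaces. Each comes with a partial quotient of $\mathbb H_2$, to which the family descends. The coordinates on these quotients are as follows:

- in the *central* case, $(t,\tau_2,\tau_3)$ with $t=e^{2\pi i\tau_1}$;
- in the *peripheral* case, $(\tau_1,\tau_2,t)$ with $t=e^{2\pi i\tau_3/p^2}$.

Adding the divisor $\{t=0\}$ gives a manifold $B$, called $X(l)$ in [HS]. The stabilizer $\Gamma_l\subset\Gamma_{1,p}$ of the corresponding cusp acts on $B$, and the boundary surface is $\{t=0\}/\Gamma_l$.

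**Definition 7.** The central fibre of a degeneration $X$ is *associated to* the boundary point $[q]$ if $X^*$ is the pull-back of the family (7) under an embedding $f:\Delta\to B$ which meets $\{t=0\}$ transversally at a representative $q=f(0)$ of $[q]$.

In [HS] the polarization and the level structure are required to extend to $X$ as well. We do not need to assume this.

**Theorem 8.** *Let $X_0$ be the central fibre of a degeneration, with local normal crossings and no triple points, associated to a corank 1 boundary point $[q]$ of $\mathcal A^*(1,p)$. Then $X_0$ is a cycle $Z(N,C,\mathcal L,s)$ of elliptic ruled surfaces, and it is determined up to isomorphism by $[q]$. Its data are the following.*

(i) *If $[q]=[\tau_2,\tau_3]$ is central, then*

$$
N=1,\qquad C=\mathbb C/(\mathbb Z\tau_3+\mathbb Zp),\qquad s=[\tau_2],\qquad \mathcal L=\mathcal O_C(s-O)^{\otimes p}.
$$

(ii) *If $[q]=[\tau_1,\tau_2]$ is peripheral, then*

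$$
N=p,\qquad C=\mathbb C/(\mathbb Z\tau_1+\mathbb Z),\qquad s=[\tau_2],\qquad \mathcal L=\mathcal O_C(s'-O),
$$

*where $s'=[\tau_2/p]$.*

*Proof.* By transversality we may take $t\circ f$ as the coordinate on $\Delta$. The other two coordinates of $f$ are holomorphic functions of it.

In the central case $\tau_1=\ell$. After reordering its columns, (7) has the form (2) with

$$
(n,d,a,b,\tau)=(1,\ p,\ \tau_2,\ \tau_2,\ \tau_3).
$$

In the peripheral case $\tau_3=p^2\ell$. We use $(z_2/p,\ z_1)$ as fibre coordinates. After reordering its columns, (7) then has the form (2) with

$$
(n,d,a,b,\tau)=(p,\ 1,\ \tau_2/p,\ \tau_2,\ \tau_1).
$$

Proposition 6 now gives (i) and (ii). In particular $X_0$ depends only on $q$.

The action of $\Gamma_l$ on $\mathbb H_2$ lifts to the family (7): an element $g$ with lower blocks $\gamma,\delta$ acts on the fibre over $T\in\mathbb H_2$ by $z\mapsto z(\gamma T+\delta)^{-1}$. So $f$ may be replaced by $g\circ f$ without changing $X$. Every representative of $[q]$ can therefore serve as $q$, and $X_0$ depends only on $[q]$. ∎

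**Remark 9.** In the arXiv text of [HS, theorem 26], the bundle in the central case is printed as $\mathcal O(s-O)$. The missing exponent $p$ is a misprint. The proof there takes the formula from [HS, proposition 6(i)], which reads $\mathcal O_C(ps-pO)$, in agreement with (i).

**Remark 10.** In the peripheral case, [HS] shows that $\mathcal L=\mathcal O_C(s'-O)$ for one of the $p^2$ solutions of $ps'=s$. Part (ii) says which solution occurs.
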